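\documentclass[a4paper,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\kk}{\mathsf k}
\newcommand{\uu}{\mathsf u}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\fF}{\mathfrak F}
\DeclareMathOperator{\leg}{leg}

\begin{document}
\title{\textbf{Large order bounds for renormalized quantum fields on curved spacetimes.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a smooth globally hyperbolic spacetime of dimension four and $\omega$ a quasi-free Hadamard state of the Klein--Gordon field. We prove that every point has a neighborhood $U$ such that, for a $\phi^4$ interaction supported in $U$, the $n$-th perturbative coefficient of the renormalized time-ordered correlation functions is at most $C^nn!$. Their Borel transforms therefore converge near the origin. This carries the theorem of de Calan and Rivasseau from flat Euclidean space to curved Lorentzian spacetimes. No analyticity or symmetry is assumed, and the estimate involves a fixed number of derivatives of the data at all orders. The main tool is a stationary phase estimate on graphs which is uniform in the Schwinger parameters and exponential in the size of the graph.
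\end{abstract}

\tableofcontents

\section*{Introduction.}

Renormalization makes every coefficient of the perturbation series finite. It says nothing about the series itself, which has been expected to diverge since Dyson \cite{Dyson}. For the Euclidean $\phi^4$ model on $\R^4$, de Calan and Rivasseau \cite{dCR} proved that the $n$-th renormalized coefficient is at most $C^nn!$. The Borel transform of the series is then an analytic function near the origin, and this is the function whose singularities are called instantons and renormalons. Other proofs were given by multiscale analysis \cite{FMRS1,FMRS2,GN} and by flow equations \cite{Kopper}. They all estimate absolutely convergent Euclidean integrals.

On curved Lorentzian spacetimes, renormalization was achieved by Brunetti and Fredenhagen \cite{BF}, who combined the causal method of Epstein and Glaser \cite{EG} with the microlocal description of Hadamard states \cite{Rad}. It was made locally covariant by Hollands and Wald \cite{HW}. The analytic step is the extension of distributions with control of the wave front set, of which Dang \cite{Dang} gave a general theory. Constructions by analytic regularization were developed in \cite{DFKR} for Minkowski space, in \cite{Dang2,GHP} for curved spacetimes and in \cite{DZ} for Riemannian manifolds.

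These constructions proceed one order at a time. A wave front set condition shows that a product of distributions exists, but each new product may use more derivatives of the test function, and the constants are not controlled. The Euclidean bounds cannot be transferred by rotating the time contour, since neither a smooth metric nor a compactly supported coupling is analytic in time. To our knowledge, no estimate of the growth in $n$ has been published for $\phi^4$ theory on a general Lorentzian background. In the present paper we prove the de Calan--Rivasseau bound near every point of such a background.

\subsection*{Main results.}

Let $(M,g)$ be a smooth globally hyperbolic spacetime of dimension four. We consider the Klein--Gordon field with arbitrary mass and curvature coupling, and the interaction
$$V(f)=\frac1{4!}\int f\phi^4\,d\mathrm{vol}.$$
Time-ordered products $T$ are defined in section \ref{secT} by analytic renormalization in the sense of Speer \cite{Speer}. They are symmetric, causal, unitary and locally covariant, and they obey the Wick expansion. For a quasi-free Hadamard state $\omega$ and test functions $J_1,\dots,J_k\in\cD(M)$, the Gell-Mann--Low formula defines the formal series
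$$
\sum_{n\ge0}\lambda^n\mathcal G_n=\frac{\omega\big(T\,\phi(J_1)\cdots\phi(J_k)\,e^{i\lambda V(f)}\big)}{\omega\big(T\,e^{i\lambda V(f)}\big)} .
$$
We also write $T^c_n(f_1,\dots,f_n)[\phi]$ for the connected part of $T\,V(f_1)\cdots V(f_n)$, normal ordered with respect to $\omega$ and viewed as a functional of a smooth field $\phi$.

\begin{thm}\label{main}
There is an absolute integer $N_0$ with the following property. Every point of $M$ has a neighborhood $U$ such that, for every quasi-free Hadamard state $\omega$, there is a constant $C$ for which
\begin{align*}
\big|T^c_n(f_1,\dots,f_n)[\phi]-T^c_n(f_1,\dots,f_n)[0]\big|&\le C^n(n!)^2\,(1+\|\phi\|_{C^{N_0}(U)})^{4n}\prod_{v=1}^n\|f_v\|_{C^{N_0}},\\
|\mathcal G_n|&\le C_J\,C^n\,n!\,\|f\|^n_{C^{N_0}}
\end{align*}
for all $n\ge1$ and all $f,f_1,\dots,f_n\in\cD(U)$. The constant $C_J$ depends on the sources but not on $n$ or $f$. In particular the Borel transform $\sum_n\mathcal G_nz^n/n!$ converges for $|z|<(C\|f\|_{C^{N_0}})^{-1}$.
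\end{thm}

The theorem is local in the support of the coupling, and it concerns time-ordered functions. We make no claim about Wightman functions of the interacting field, or about Borel summability.

In the Schwinger representation, a Feynman amplitude is an integral over parameters $\alpha_e>0$ of oscillatory integrals with phase $\sum_e\alpha_e\sigma(z_{e_+},z_{e_-})$. Here $\sigma$ is Synge's world function and $e_\pm$ are the ends of the edge $e$. In flat space these integrals are Gaussian. Our second result says that the Gaussian bound survives curvature, at a cost which is only exponential in the size of the graph. Let $B$ be the closed unit ball of $\R^d$, let $\eta$ be a diagonal quadratic form with entries $\pm1$, and suppose that on $4B\times4B$
\begin{equation}\label{sigma}
\sigma(z,z')=\tfrac12\big(\eta+\mathsf G(z,z')\big)[z-z',z-z'],\qquad \mathsf G\text{ smooth},\quad\|\mathsf G\|_{C^2}\le\delta .
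\end{equation}

\begin{thm}\label{introstat}
There are $\delta>0$ and $N$ depending only on $d$, and $C$ depending only on $d$ and finitely many derivatives of $\mathsf G$, with the following property. For every connected graph with $m$ edges and one vertex fixed in $B$, all $\alpha_e>0$ and all smooth $a_e$ supported in $2B\times2B$,
$$
\Big|\int\prod_ee^{i\alpha_e\sigma(z_{e_+},z_{e_-})}a_e(z_{e_+},z_{e_-})\,dz\Big|\le C^m\Big(\sum_{T}\prod_{e\in T}\alpha_e\Big)^{-d/2}\prod_e\|a_e\|_{C^N},
$$
where $T$ runs over the spanning trees.
\end{thm}

Stationary phase in large dimension was studied by Fujiwara \cite{Fuj} for the chains which occur in time-sliced path integrals. Here the graph has loops and the $\alpha_e$ may lie on arbitrarily many scales.

Theorem \ref{introstat} is proved in section \ref{secS}, where we also show that the normalized integral is H\"older continuous in the parameters $1/\alpha_e$. In section \ref{secR} we use this to replace all quadratic divergences by logarithmic ones. In section \ref{secE} we solve the remaining extension problem, which takes place on a cube of Schwinger parameters. In section \ref{secC} we sum over graphs. The appendix contains a computation on electrical networks.

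\section{Renormalized time-ordered products.}\label{secT}

\paragraph{Local geometry.}
The signature is $(-,+,+,+)$ and $2\sigma$ is the squared geodesic distance. Near a given point, the two-point function and the Feynman propagator of a Hadamard state have the form \cite{Rad}
$$
\omega_2=H_++W,\qquad\Delta_F=H_F+W,\qquad H_\bullet=\uu_0\,\sigma_\bullet^{-1}+\uu_1\log\sigma_\bullet ,
$$
where $\sigma_+=\sigma+i0(x^0-y^0)$ and $\sigma_F=\sigma+i0$. The functions $\uu_0,\uu_1,W$ are smooth, real and symmetric, and only $W$ depends on the state.

We take normal coordinates and a small unit of length. Then (\ref{sigma}) holds with $\delta$ as small as we wish, and $B$ is geodesically convex. For $x,y\in B$ we write $p(\theta)$, $0\le\theta\le1$, for the geodesic from $p(0)=y$ to $p(1)=x$. We fix a globally hyperbolic, causally convex neighborhood $U$ of the origin, and $\zeta\in\cD(\operatorname{int}B)$ equal to $1$ on $U$. We denote by $\hat\eta$ the reflection such that $\eta[u,\hat\eta u']$ is the Euclidean scalar product.

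Constants $C$ never depend on the graph. They may depend on finitely many derivatives of the data just fixed. A fixed power of the number $m$ of edges is absorbed in $C^m$ without comment.

\paragraph{The regularized propagator.}
Following \cite{GHP} we set
$$H_\bullet^\eps=\uu_0\,\sigma_\bullet^{\eps-1}+\uu_1\,\frac{\sigma_\bullet^\eps-1}{\eps}.$$
Fix a smooth function $\chi$ with $0\le\chi\le1$, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Euler's formula $\int_0^\infty\alpha^{-\eps}e^{i\alpha\sigma}d\alpha=\Gamma(1-\eps)(-i\sigma_F)^{\eps-1}$, with $\alpha=1/s$, gives
\begin{equation}\label{schwinger}
H_F^\eps=K^\eps+r^\eps,\qquad K^\eps=\sum_{\nu=0,1}c_\nu(\eps)\,\uu_\nu\int_0^\infty s^{\nu+\eps}\chi(s)\,\kk_s\,ds,\qquad\kk_s=s^{-2}e^{i\sigma/s}.
\end{equation}
Here $c_0,c_1$ are entire and $r^\eps$ is an entire family of smooth functions. Using another unit of length in $H_F^\eps$ only changes $c_0,c_1$ and $r^\eps$.

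Let $G$ be a graph with vertices $1,\dots,n$ and no edge from a vertex to itself. Each edge gets its own parameter $\eps_e$, and $\eps(H)=\sum_{e\in H}\eps_e$ for a set of edges $H$. When all $\operatorname{Re}\eps_e$ are large,
$$A_G(\eps)=\prod_eH_F^{\eps_e}(x_{e_+},x_{e_-})$$
is a continuous function on $U^n$. We denote the closed light cones by $\overline V_\pm$.

\begin{prop}\label{mero}
There is a closed cone $\Gamma\subset T^*U^n\setminus0$, disjoint from $\overline V_+^n\cup\overline V_-^n$, such that $A_G$ extends meromorphically with values in $\cD'_\Gamma(U^n)$. For $\sum|\eps_e|<\frac12$ it is a finite sum of holomorphic functions divided by products of linearly independent forms $\eps(H)$. The same holds with $K^\eps$ in place of $H_F^\eps$.
\end{prop}

\begin{proof}
By (\ref{schwinger}) it suffices to treat a connected graph with lines $K^\eps$. In the Hepp sector $s_{e_1}<\dots<s_{e_m}$ put $s_{e_j}=(\tau_j\cdots\tau_m)^2$ and $H_j=\{e_1,\dots,e_j\}$. As coordinates take $x_1$ and the vectors $y_e=(x_{e_+}-x_{e_-})/\sqrt{s_e}$, for $e$ in the minimal spanning tree. For every edge, $(x_{e_+}-x_{e_-})/\sqrt{s_e}$ is linear in $y$ with coefficients polynomial in $\tau$. Hence $\Phi=\sum\sigma(x_{e_+},x_{e_-})/s_e$ is smooth in $(\tau,y,x_1)$. The localized Fourier transform of the contribution of the sector is
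$$
\int_{[0,1]^m}\prod_j\tau_j^{2\eps(H_j)+k_j}\,I(\tau,\xi)\,d\tau,\qquad I=\int e^{i(\Phi+\xi\cdot x)}a(\tau,x)\,dy\,dx_1,
$$
with $k_j\in\mathbb Z$ and $a$ smooth.

The vector field $Z=\sum_v(\hat\eta x_v\cdot\partial_{x_v}\pm4\partial_{x_v^0})$ acts on $y_e$ by $\hat\eta$, so its expression in the new coordinates does not involve $\tau$. By (\ref{sigma}), $Z\Phi\ge c|y|^2$ and $Z^k\Phi=O(|y|^2)$. Moreover $Z$ is timelike at each vertex. With the appropriate sign, $Z(\xi\cdot x)\ge c|\xi|$ for $\xi$ in a conic neighborhood of $\overline V_\pm^n$. Each integration by parts along $Z$ therefore gains $(1+|y|^2+|\xi|)^{-1}$. So $I$ is smooth in $\tau\in[0,1]^m$, and all its $\tau$-derivatives decrease rapidly for such $\xi$. Taylor's formula in each $\tau_j$ now gives the continuation, with simple poles at $2\eps(H_j)\in\mathbb Z$.
\end{proof}

\begin{defi}
Let $\langle\,\cdot\,\rangle$ denote the mean value when the $\eps_e$ are independent and uniformly distributed in the disc $|\eps_e|\le\kappa$, where $\kappa<1/(2m)$. The renormalized amplitude is $t_G=\langle A_G\rangle$.
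\end{defi}

The mean exists because $1/|z|$ is locally integrable on $\mathbb C$. It does not depend on $\kappa$. Indeed, averaging over a common phase replaces $A_G(\eps)$ by the constant Laurent coefficient of $z\mapsto A_G(z\eps)$, which is homogeneous of degree $0$. The mean evaluates holomorphic functions at $0$ and is multiplicative on functions of disjoint sets of variables. These are the essential properties of Speer's evaluators \cite{Speer}. The idea of deducing causality from them, with one parameter for each line, is used in \cite{Dang2,DZ}.

Time-ordered products are now given by the usual Wick sum. Each line is $H_F+W$, a line from a vertex to itself is $W$, and the product of the lines $H_F$ is replaced by $t_G$. A line ending at a source is the smooth function $\Delta_FJ$.

\paragraph{The axioms.}
Symmetry and the Wick expansion are built in. For $\operatorname{Re}\eps>-1$, the family $H_+^\eps$ is holomorphic with wave front set in $\overline V_+\times\overline V_-$. Indeed $\sigma_+^{\eps-1}$ is the pull-back, by normal coordinates, of a distribution on Minkowski space whose Fourier transform is supported in a light cone \cite{DangThesis}.

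Split the vertices into two sets, which span graphs $G_1,G_2$. Consider the open set where no point of the first set is in the causal past of a point of the second. There
$$A_G=A_{G_1}A_{G_2}\prod H_+^{\eps_e}$$
for large $\operatorname{Re}\eps_e$, the product being over the edges between the two sets. By Proposition \ref{mero} and the hypocontinuity of the H\"ormander product \cite{BDH}, this identity continues meromorphically. Its mean value is the causal factorization $t_G=t_{G_1}t_{G_2}\prod H_+$.

Unitarity is likewise a pointwise identity for large $\operatorname{Re}\eps_e$, and it is preserved because the disc is invariant under conjugation. Finally, a smooth holomorphic term in $H_F^\eps$ is simply evaluated at $\eps=0$. So the prescription depends only on the singular part of $H_F^\eps$, which is constructed locally and covariantly from the metric.

\section{Stationary phase on graphs.}\label{secS}

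Let $S$ be a connected graph with $m$ oriented edges. Some vertices, at least one, are \emph{terminals} and have fixed positions in $B$. The other positions vary in $2B$. All variations $u$ vanish at the terminals. Given $\alpha_e>0$, we put $\nabla_eu=u_{e_+}-u_{e_-}$ and
$$
\Phi(z)=\sum_e\alpha_e\sigma(z_{e_+},z_{e_-}),\qquad A_e(u)=\sqrt{\alpha_e}\,\nabla_eu,\qquad E(u)=\sum_e|A_e(u)|^2 .
$$
Let $\cL$ be the matrix of $E$ on scalar variations. The norm $\|l\|$ of a linear form is its dual norm with respect to $E^{1/2}$, and $l$ is \emph{normalized} if $\|l\|\le1$.

\subsection{The uniform estimate.}

In this subsection $d$ is arbitrary, and we assume only (\ref{sigma}) with $\delta$ small in terms of $d$.

\begin{thm}\label{stat}
For each $k$ there are $N=N(d,k)$ and $C$ such that the following holds. If $p$ is a critical point of $\Phi$ with values in $B$, the forms $l_1,\dots,l_k$ are normalized, and the $a_e$ are smooth and supported in $2B\times2B$, then
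$$
\Big|\int e^{i\Phi(z)}\prod_ea_e(z_{e_+},z_{e_-})\prod_{j=1}^kl_j(z-p)\,dz\Big|\le C^m(\det\cL)^{-d/2}\prod_e\|a_e\|_{C^N}.
$$
\end{thm}

Theorem \ref{introstat} is the case of one terminal, $p$ constant and $k=0$, by the matrix-tree theorem.

We shall cut the integral into cells on which the phase is essentially linear, and count the cells on which it is almost stationary. The cells are defined by the maps
$$
\iota_e(z)=\big(z_{e_+},\ z_{e_-},\ A_e(z),\ A_e(z)\otimes z_{e_-}\big)\in\R^D,\qquad D=3d+d^2 .
$$
For $u=z-z'$, the quantity $|\iota_e(z)-\iota_e(z')|^2$ is comparable to
$$
h_{e,z}(u)=|u_{e_+}|^2+|u_{e_-}|^2+|A_e(u)|^2+|A_e(z)|^2|u_{e_-}|^2 ,
$$
and hence also to $h_{e,z'}(u)$. Given numbers $\Lambda_e\ge1$, we set
$$
Q_z=\sum_e\Lambda_e^2h_{e,z},\qquad r(z)=\sup_{Y\ne0}\frac{|d\Phi(z)Y|}{Q_z(Y)^{1/2}} .
$$

The first lemma is a discrete and quantitative relative of the uniqueness of harmonic maps with small image \cite{JK}. The reflection $\hat\eta$ compensates for the indefinite signature.

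\begin{lemm}\label{stab}
Suppose $r(z),r(z')\le r$. Put $u=z-z'$ and $P=\sum_e|A_e(z)|^2|u_{e_-}|^2$. Then
$$E(u)+P\le Cr\,Q_z(u)^{1/2}.$$
\end{lemm}

\begin{proof}
Since $|\nabla_ez|\le4$, replacing $u_{e_-}$ by $u_{e_+}$ in $P$ gives at most $2P+CE(u)$. The contribution of $e$ to $d\Phi(z)Y$ is
$$
(\eta+\mathsf G)[A_e(z),A_e(Y)]+\tfrac12\,d\mathsf G(Y_{e_+},Y_{e_-})[A_e(z),A_e(z)] .
$$
The coefficients $\mathsf G$ and $d\mathsf G$ are bounded by $C\delta$ and are $C\delta$-Lipschitz. Taking $Y=\hat\eta u$ and using the Cauchy--Schwarz inequality, we find
$$
(d\Phi(z)-d\Phi(z'))\,\hat\eta u\ge E(u)-C\delta\,(E(u)+P).
$$
Next take $Y_v=|u_v|^2\hat\eta z_v$. Then $\nabla_eY=|u_{e_-}|^2\hat\eta\nabla_ez+(\nabla_e|u|^2)\,\hat\eta z_{e_+}$. For small $\delta$ it follows that
$$
d\Phi(z)Y\ge\tfrac12P-CE(u),
$$
and also that $h_{e,z}(Y)\le Ch_{e,z}(u)$. So the left sides of both displayed inequalities are at most $CrQ_z(u)^{1/2}$. Add a small fixed multiple of the second inequality to the first, and take $\delta$ small.
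\end{proof}

In particular $p$ is the only critical point. It is nondegenerate: if $u$ is in the kernel of the Hessian, then $r(p+tu)=O(t^2)$, so $t^2E(u)=O(t^3)$ and $u=0$.

\begin{lemm}\label{cover}
Let $\Lambda$ act on $(\R^D)^m$ by $(\Lambda v)_e=\Lambda_ev_e$. Suppose that all differences $v$ of points of a set $Z$ satisfy $|v|^2\le r|\Lambda v|+r^2$. Then $Z$ is covered by $C^m\prod_e\Lambda_e^{C}$ sets of diameter at most $r$, where $C$ depends only on $D$.
\end{lemm}

\begin{proof}
We may take $r=1$. The set $Z$ is bounded. Consider a subset whose differences satisfy $|\Lambda v|\le T$, with $T\ge1$. They also satisfy $|v|\le\sqrt{2T}$. So the coordinates with $\Lambda_e\le\sqrt T/10$ contribute at most $T/4$ to $|\Lambda v|$. Let $m_T$ be the number of the other edges. In their coordinates, a ball of radius $T$ is covered by $17^{Dm_T}$ balls of radius $T/8$. This divides the subset into $17^{Dm_T}$ pieces on which $|\Lambda v|\le T/2$. Repeat the operation for dyadic values of $T$ down to $1$. An edge $e$ is counted in $m_T$ for at most $8+2\log_2\Lambda_e$ of these values.
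\end{proof}

\begin{proof}[Proof of Theorem \ref{stat}]
A normalized form is a combination of components of the $A_e$ with coefficients at most $1$. So we may assume that each $l_j$ is such a component, and that $\|a_e\|_{C^N}=1$.

\textbf{Step 1.} Take a partition of unity $\sum_{j\in\mathbb Z^D}\varphi(\cdot-j)=1$ with $\varphi\in\cD(\R^D)$. Insert $\prod_e\varphi(\iota_e(z)-j_e)$ into the integral, for each $\mathbf j=(j_e)\in\mathbb Z^{Dm}$. If the resulting integrand is not zero, choose a point $z^{\mathbf j}$ in its support. Write $z=z^{\mathbf j}+u$ and $h_e=h_{e,z^{\mathbf j}}$.

Use coordinates on $\R^{2d}$ which are orthonormal for $h_e$. The function $a_e\,\varphi(\iota_e-j_e)$ is then supported in a ball of radius $C$ and is bounded in $C^N$. On its support, the derivatives of $\alpha_e\sigma$ of orders $2$ to $N$ are bounded as well. Indeed, by (\ref{sigma}) they involve $\alpha_e$ only through products of two factors, each of which is $A_e$ of a variation, or $A_e(z)$ times a variation. Hence the factor of the integrand belonging to $e$ can be written
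$$
e^{i\alpha_e(\sigma+d\sigma\cdot u)(z^{\mathbf j})}\,e^{-h_e(u)/2}\int e^{i\xi_e\cdot u}\,b_e(\xi_e)\,d\xi_e,\qquad|b_e(\xi_e)|\le C(1+|\xi_e|)^{-N}.
$$
Each $l_j$ is included in the factor of its edge, and multiplies this bound by $C(1+E(z^{\mathbf j}-p))^{1/2}$.

\textbf{Step 2.} The integral over $u$ is now Gaussian. With $h=\sum h_e$ and $\xi=d\Phi(z^{\mathbf j})+\sum\xi_e$, its modulus is at most
$$C^m(\det h)^{-1/2}\exp\big(-\tfrac12|\xi|^2_{h^{-1}}\big),$$
and $\det h\ge(\det\cL)^d$. Divide each $\xi_e$-space into the unit ball and dyadic shells, of outer radius $\Lambda_e\in\{1,2,4,\dots\}$. On a product of such pieces, $|\sum\xi_e\cdot Y|\le\sqrt m\,Q_{z^{\mathbf j}}(Y)^{1/2}$. Therefore $|\xi|_{h^{-1}}\ge r(z^{\mathbf j})-\sqrt m$. The whole integral is thus bounded by
\begin{equation}\label{cells}
C^m(\det\cL)^{-d/2}\sum_\Lambda\prod_e\Lambda_e^{2d-N}\sum_{\mathbf j}\big(1+E(z^{\mathbf j}-p)\big)^{k/2}e^{-r(z^{\mathbf j})^2/4}.
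\end{equation}

\textbf{Step 3.} Fix $\Lambda$ and an integer $t\ge1$, and consider the cells with $r(z^{\mathbf j})\le t\sqrt m$. We have $\sum_eh_{e,z}(u)\le E(u)+P+Cm$. So by Lemma \ref{stab}, the points $(\iota_e(z^{\mathbf j}))_e$ satisfy the hypothesis of Lemma \ref{cover} with $r=Ct\sqrt m$. Each of them lies within $C\sqrt m$ of its lattice point $\mathbf j$. A ball of radius $Ct\sqrt m$ in $\R^{Dm}$ contains at most $(Ct)^{Dm}$ lattice points. The number of these cells is therefore at most $(Ct)^{Dm}\prod\Lambda_e^{C_0}$, where $C_0$ depends only on $d$.

Lemma \ref{stab} with $z'=p$ also gives $E(z^{\mathbf j}-p)\le Ct^2m\max\Lambda_e^2$. The inner sum in (\ref{cells}) is consequently at most
$$
C^m\prod_e\Lambda_e^{C_0+k}\sum_{t\ge1}t^{Dm+k}e^{-(t-1)^2m/4}\le C^m\prod_e\Lambda_e^{C_0+k}.
$$
If $N>2d+C_0+k$, the sum over $\Lambda$ costs another factor $C^m$.
\end{proof}

The theorem remains true with one additional smooth factor depending on a bounded number of vertices. Such a factor can be expanded in a Fourier series and distributed among the $a_e$.

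\subsection{Dependence on the Schwinger parameters.}

From now on $d=4$ and $\sigma$ is the world function. The graph $S$ has two terminals, placed at $x$ and $y$, or one terminal, placed at $x=y$. We regard $\rho_e=1/\alpha_e$ as a resistance.

With two terminals, let $\theta$ be the harmonic function on $S$ with values $1$ and $0$ at the terminals, and let $R=1/E(\theta)$ be the effective resistance. With one terminal we put $\theta=0$, $R=\infty$ and $\kk_R=1$. The configuration $p_v=p(\theta_v)$ is a critical point of $\Phi$, because the gradient of $\sigma(\cdot,p_{v'})$ at $p_v$ is $(\theta_v-\theta_{v'})\dot p(\theta_v)$. The critical value is $\sigma(x,y)/R$.

Let $\Psi_S=\sum_T\prod_{e\notin T}\rho_e$, the sum being over spanning trees. For a disconnected graph we take the product over the components. We use the following standard facts.
\begin{itemize}
\item $\det\cL\cdot\prod\rho_e$ equals $R\Psi_S$ for two terminals and $\Psi_S$ for one.
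\item For two terminals, $0\le\rho_e\partial_{\rho_e}R\le\min(\rho_e,R)$.
\item If a subgraph $X$ meets the rest of the graph only in two vertices, replacing it by one edge with the same effective resistance divides $\Psi$ by $\Psi_X$. The same is true of removing a subgraph attached at one vertex.
\item $\Psi_S/\Psi_{S\setminus e}$ is $1$ if $e$ is a bridge. Otherwise it is $\rho_e+R_e$, where $R_e$ is the resistance between the ends of $e$ in $S\setminus e$.
\end{itemize}

For smooth amplitudes $a_e$ on $B\times B$, define $F$ by
\begin{equation}\label{defF}
\int\prod_e(\kk_{\rho_e}a_e)(z_{e_+},z_{e_-})\prod_v\zeta(z_v)\,d\mathrm{vol}(z_v)=\Psi_S(\rho)^{-2}\,\kk_R(x,y)\,F(\rho;x,y),
\end{equation}
where $v$ runs over the vertices other than the terminals. Put $F_\tau(\rho)=F(\tau^2\rho)$. Let $\|\cdot\|_k$ be the $C^k$ norm in $(\tau,x,y)\in[0,1]\times B^2$.

\begin{prop}\label{param}
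For each $k$ there are $N$ and $C$ with the following property. Let all $\rho_e\le T$, where $T\ge1$, and put $\mathcal M=C^mT^C\prod\|a_e\|_{C^N}$.
\begin{enumerate}
\item[(i)] $\|F_\tau\|_k\le\mathcal M$ and $\partial_\tau F_\tau|_{\tau=0}=0$. Moreover
$$F_0=\mathsf D(\rho;x,y)\prod_ea_e(p_{e_+},p_{e_-}),$$
where $\mathsf D$ is independent of the $a_e$, is homogeneous of degree $0$ in $\rho$, and is independent of $\rho$ when $x=y$.
\item[(ii)] $\|\rho_e\partial_{\rho_e}F_\tau\|_k\le\mathcal M\sqrt{\rho_e}\,(1+R^{-1/2})$.
\item[(iii)] If one amplitude $a_e$ is multiplied by a component of $\rho_e^{-1/2}\nabla_ez$, then $\|F_\tau\|_k\le\mathcal M(1+R^{-1/2})$.
\item[(iv)] $|\nabla_e\theta|\le\min(1,\sqrt{\rho_e/R})$ and $|\rho_e\partial_{\rho_e}\theta_v|\le2\sqrt{\rho_e/R}$. Also $\|\mathsf D\|_k\le C^m$ and $\|\rho_e\partial_{\rho_e}\mathsf D\|_k\le C^m\sqrt{\rho_e/R}$.
\end{enumerate}
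In (ii) and (iii), the term $R^{-1/2}$ can be omitted for the restrictions to $x=y$.
\end{prop}

\begin{proof}
Extend the $a_e$ by a bounded extension operator, with support in $2B\times2B$. Substitute $z_v=p_v+\tau u_v$, and put
$$\beta_e=\sqrt{\alpha_e}\,\nabla_e\theta,\qquad B_e(u)=\beta_eu_{e_-}.$$
Note that $\sum\beta_e^2=1/R$. We can write
\begin{equation}\label{chord}
\nabla_ep=\nabla_e\theta\cdot\Pi(\theta_{e_+},\theta_{e_-},x,y)\,(x-y)
\end{equation}
with a smooth matrix $\Pi$. Apply Taylor's formula of order two to each term of $\Phi$. The linear terms cancel. In the remainder, use (\ref{sigma}) and (\ref{chord}), and absorb each factor $\tau$ into $\tau u_{e_-}=z_{e_-}-p_{e_-}$. This gives
\begin{equation}\label{Ftau}
F_\tau=(\det\cL)^2\int\exp\Big(i\sum_eq(X_e)\big[A_e(u),B_e(u)\big]\Big)\prod_ea_e(z_{e_+},z_{e_-})\,du .
\end{equation}
Here $q(X)$ is a quadratic form on $\R^8$ which depends smoothly on $X$. It is the same for all edges, and is evaluated at $X_e=(\theta_{e_\pm},z_{e_\pm},x,y)$. The vertex factors have been included in the $a_e$.

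We have $\|u_v\|\le\sqrt{mT}$, and $\|B_e\|\le\sqrt m$ by (\ref{Bnorm}) in the appendix. Differentiate (\ref{Ftau}) at most $k+1$ times in $(\tau,x,y)$. We obtain polynomially many terms in $m$. Each contains a bounded number of these linear forms, and a bounded number of derivatives of $q$ and of the $a_e$. Theorem \ref{stat}, applied with $\alpha_e/\tau^2$ in place of $\alpha_e$, bounds each of them uniformly for $0<\tau\le1$. This proves the bound in (i).

For a fixed graph, ordinary stationary phase at the unique critical point \cite[\S7.7]{Hor} gives an expansion in powers of $\tau^2$ with the stated leading term. When $x=y$ the Hessian is $\cL\otimes g(y)$, so $\mathsf D$ does not depend on $\rho$.

Statement (iii) follows in the same way from $\rho_e^{-1/2}\nabla_ez=\beta_e\Pi(x-y)+\tau A_e(u)$. Statement (ii) and the bound on $\partial_{\rho_e}\theta$ are proved in the appendix. The bound on $\nabla_e\theta$ follows from $0\le\theta\le1$ and $\beta_e^2\le1/R$. For the bounds on $\mathsf D$ with two terminals, take $a_e=1$ in (i) and (ii), and normalize $\max\rho_e=1$, so that $R\le m$. Finally, the restriction of $F$ to $x=y$ is the function $F$ of the graph with its two terminals identified, for which $R=\infty$.
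\end{proof}

\section{The reduction of self-energies.}\label{secR}

In sections \ref{secR} and \ref{secE}, $G$ is a connected graph on $n$ labelled vertices, each with four labelled half-edges. Some half-edges are paired into edges between distinct vertices. The others are \emph{external}, and we assume that there is at least one. We identify $G$ with its set of edges, so $|G|<2n$. Each edge has an index $\nu_e\in\{0,1\}$ which selects one of the two terms of $K^\eps$. We study
\begin{equation}\label{amp}
\mathcal A_G(\eps)=\int\prod_e\Big(\uu_{\nu_e}\int s_e^{\nu_e+\eps_e}\chi(s_e)\kk_{s_e}ds_e\Big)(x_{e_+},x_{e_-})\prod_vf_v(x_v)\,d\mathrm{vol}(x_v).
\end{equation}
We write $f_v=f_v\zeta$. The factor $f_v$ is included in the amplitude of an adjacent edge, inside the smallest self-energy containing $v$ if there is one. The factor $\zeta$ is kept until the vertex is integrated.

\subsection{Self-energies.}

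A \emph{leg} of a connected set of edges $H$ is a half-edge at a vertex of $H$ which does not belong to an edge of $H$. The number $\leg H$ of legs is even and at least $2$. If $L(H)$ is the number of loops, then
\begin{equation}\label{euler}
|H|-2L(H)=\tfrac12\leg H-2 .
\end{equation}
A \emph{self-energy} is a non-empty connected subgraph $\gamma$ with two legs and no bridge. The vertices carrying its legs are its terminals.

Two self-energies are nested or vertex-disjoint. To see this, let $\partial A$ be the number of half-edges at a set of vertices $A$ which are not paired within $A$. Suppose the vertex sets $A,A'$ of two self-energies overlap without being nested. Then
$$\partial(A\cap A')+\partial(A\cup A')\le4,\qquad\partial(A\setminus A')+\partial(A'\setminus A)\le4 .$$
So $\partial(A\cap A')=\partial(A\setminus A')=\partial A=2$, and a single edge joins $A\cap A'$ to $A\setminus A'$. It would be a bridge. For the same reason, nested self-energies have no common leg. The maximal self-energies strictly contained in $\gamma$ are its \emph{children}.

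We call $\gamma$ \emph{inner} if its terminals are distinct and neither leg is external. Self-energies joined leg to leg form open chains, since $G$ has an external half-edge. By orienting these chains, we assign to each inner $\gamma$ the edge $e(\gamma)$ containing one of its legs, in such a way that these edges are distinct. We put $\gamma^+=\gamma\cup\{e(\gamma)\}$. A self-energy which is not inner meets the rest of $G$ in at most one vertex. We regard it as a graph with one terminal.

The \emph{flip} of an inner self-energy exchanges the partners of its two legs. Flips commute. They preserve the external half-edges, the self-energies and $\Psi_G$. Let $\overline{\mathcal A}_G$ be the average of (\ref{amp}) over all combinations of flips. This amounts to symmetrizing the kernel of each inner self-energy. It does not change the sum over all graphs with given external half-edges.

\begin{lemm}\label{paths}
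The terminals of each inner self-energy $\gamma$ are joined in $\gamma$ by three edge-disjoint paths $X_1,X_2,X_3$ of total length at most $m_\gamma$, where $\sum_\gamma m_\gamma\le3n$.
\end{lemm}

\begin{proof}
Let $\gamma$ be any self-energy with distinct terminals. By parity, every cut of $\gamma$ separating them is odd, so it has at least three edges. Menger's theorem gives three paths. Each child is crossed by at most one of them, and we reroute the crossing along a shortest path. Let $\ell_\gamma$ be the distance between the terminals of $\gamma$. Let $m_\gamma$ be the number of edges of $\gamma$ outside its children, plus the sum of $\ell_{\gamma'}$ over the children. Then the total length is at most $m_\gamma$, and $\ell_\gamma\le m_\gamma/3$. Summing over all self-energies gives $\sum m_\gamma\le|G|+\frac13\sum m_\gamma$.
\end{proof}

\subsection{Weights and symbols.}

For a set of edges $X$ and a function $F$ on $[0,1]^X$ which is Lipschitz in the variables $\sqrt{s_e}$, we put
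$$\|F\|_*=\sup|F|+\max_e\|\sqrt{s_e}\,\partial_eF\|_\infty,\qquad\partial_e=\partial/\partial s_e .$$
This norm is submultiplicative. We write $|s|_X=\max_{e\in X}s_e$.

\begin{defi}
A \emph{weight} of degree $d_X$ on a connected set of edges $X$ is a function $w$ of $(s_e)_{e\in X}$, homogeneous of degree $d_X$, whose restrictions to the faces $\{s_e=1\}$ of the unit cube have finite norm $\|\cdot\|_*$. The largest of these norms is denoted by $\|w\|$.
\end{defi}

Let $\cI^jC^k$ be the space of sums $\sum_{|\beta|=j}(x-y)^\beta b_\beta(x,y)$ with $b_\beta\in C^k(B^2)$, with the quotient norm. We fix $N_1$ for which Proposition \ref{param} holds with $k=0$. We then fix $N$ so large that the applications of that proposition below, with amplitudes in $C^{N-10}$, control $N_1+10$ derivatives. All symbols are smooth in $(x,y)$ and locally Lipschitz in $s$.

\begin{defi}
Let $X$ be a subgraph with two terminals and effective resistance $R=R_X(s)$.

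A \emph{regular symbol} on $X$ is a function $b(s;x,y)$, $s\in(0,1]^X$, which is bounded in $C^{N_1}$ and satisfies
$$\sqrt{s_e}\,\partial_eb=b'+R^{-1/2}b'',$$
with $b'$ bounded in $C^{N_1}$ and $b''$ bounded in $\cI C^{N_1}$.

A \emph{principal symbol} on $X$ is a function $b=a+\sum_{|\beta|=2}(x-y)^\beta b_\beta$, where $a$ and $b_\beta$ are homogeneous of degree $0$ in $s$, the diagonal value $c(y)=a(s;y,y)$ does not depend on $s$, and the following families are bounded:
$$
c\in C^{N+4},\quad a\in C^{N+2},\quad b_\beta\in C^N,\quad\sqrt{Rs_e}\,\partial_ea\in\cI C^{N+1},\quad\sqrt{Rs_e}\,\partial_eb_\beta\in C^{N-1}.
$$
In each case $\|b\|$ is the infimum of the common bounds. With one terminal, symbols are functions of $y$, there is no term $b''$, and a principal symbol is just $c$.
\end{defi}

A principal symbol is regular, and $\sqrt{Rs_e}\,\partial_eb$ is bounded in $\cI C^{N-1}$. The amplitude of a single edge is a principal symbol. The three levels of smoothness are chosen so that principal symbols can be composed without losing derivatives. This matters because self-energies can be nested to a depth of order $n$. A remainder may lose derivatives, since it will never be expanded again.

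\begin{lemm}\label{resum}
Let $X$ be obtained from a graph $S$ with one or two terminals by replacing each edge $\ell$ with a two-terminal graph $X_\ell$. Let $b_\ell$ be a principal symbol on $X_\ell$. In (\ref{defF}) take $\rho_\ell=R_{X_\ell}(s)$ and $a_\ell=b_\ell(s)$. Then, for $s\in(0,1]^X$,
$$F=b+\sum_jw_jb_j ,$$
where $b$ is principal, the $w_j$ are weights of degree $1$ on $X$, the $b_j$ are regular, and
$$
\|b\|\le C^{|S|}\prod_\ell\|b_\ell\|,\qquad\sum_j\|w_j\|\,\|b_j\|\le|X|^C\,C^{|S|}\prod_\ell\|b_\ell\| .
$$
\end{lemm}

\begin{proof}
For $e\in X_\ell$ we have $s_e\partial_e\rho_\ell\le\sqrt{s_e\rho_\ell}$. So a bound for $\sqrt{\rho_\ell}\,\partial_{\rho_\ell}$ gives the same bound for $\sqrt{s_e}\,\partial_e$.

\textbf{Step 1.} Take $b=F_0$. By (\ref{chord}), the substitution $(x,y)\mapsto(p_{\ell_+},p_{\ell_-})$ has norm at most $C|\nabla_\ell\theta|^j$ on $\cI^jC^k$. Its derivatives with respect to $\theta_{\ell_\pm}$ map $C^k$ to $\cI C^{k-1}$.

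Let $a^{(\ell)}$ be the first term of the symbol $b_\ell$. As first term of $b$ we take $a=\mathsf D\prod a^{(\ell)}(p_{\ell_+},p_{\ell_-})$. Its diagonal value is $\mathsf D(y,y)\prod c_\ell(y)$. The difference $b-a$ is a telescoping sum. Each of its terms contains a factor $(\nabla_\ell p)^\beta$ with $|\beta|=2$, so it lies in $\cI^2C^N$ and carries a factor $(\nabla_\ell\theta)^2$.

Now apply $\sqrt{Rs_e}\,\partial_e$. When it falls on $\theta$ or $\mathsf D$, we use Proposition \ref{param}(iv), and the fact that $\partial_e\mathsf D$ vanishes on the diagonal. When it falls on the symbol $b_\ell$, it costs a factor $\sqrt{R/\rho_\ell}$. The derivative then comes with at least one factor from $\cI$, so the substitution supplies $|\nabla_\ell\theta|\le\sqrt{\rho_\ell/R}$. This proves the bound on $\|b\|$.

\textbf{Step 2.} Write $s=\tau^2\hat s$ with $|\hat s|_X=1$. Apply Proposition \ref{param} to $\rho(\hat s)$, with $T=|X|$. Then
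$$F-F_0=|s|_X\,\widetilde F(\tau,\hat s;x,y),\qquad\widetilde F=\int_0^1(1-t)(\partial_\tau^2F)_{t\tau}\,dt .$$
In this step, bounded means bounded by $|X|^CC^{|S|}\prod\|b_\ell\|$, with $N_1+7$ derivatives in $(\tau,x,y)$. By Taylor's formula,
$$
\widetilde F=\widetilde F(0,\hat s;y,y)+\tau F_1(\tau,\hat s;y)+(x-y)\cdot F_2(\tau,\hat s;x,y).
$$
By (i)--(iii), $\widetilde F(0,\hat s;y,y)$ and $F_1$ are bounded together with their derivatives $\sqrt{\hat s_e}\,\partial_{\hat s_e}$. The function $F_2$ occurs only for two terminals. It is bounded together with $\sqrt{R(\hat s)\hat s_e}\,\partial_{\hat s_e}F_2$, since $R(\hat s)\le|X|$.

Extend the first term periodically in $y$ and expand it in a Fourier series. Its coefficients, multiplied by $|s|_X$, are weights of degree $1$. The other two terms are regular symbols, and go with the weight $|s|_X$. Indeed $\sqrt{s_e}\,\partial_e$ equals $\tau^{-1}\sqrt{\hat s_e}\,\partial_{\hat s_e}$ if $e$ is not the longest edge, and $\tau^{-1}(\frac12\tau\partial_\tau-\hat s\cdot\partial_{\hat s})$ if it is, while $\tau^2R(\hat s)=R(s)$.
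\end{proof}

The next lemma describes the composition of an inner self-energy with its assigned edge.

\begin{lemm}\label{two}
Let $b$ be a symmetric principal symbol on an inner self-energy $\gamma$. Put $e=e(\gamma)$ and $R=s_e+R_\gamma$. Then
$$
\int(\kk_{s_e}\uu_{\nu_e})(x,z)\,(\kk_{R_\gamma}b)(z,y)\,\zeta(z)\,d\mathrm{vol}(z)=\kk_R(x,y)\Big(b^0+\frac{R_\gamma}R\,b^1+\frac{s_e}R\sum_jw_jb_j\Big).
$$
Here $b^0,b^1$ are principal symbols on $\gamma^+$ of norm at most $C\|b\|$, and $b^0$ does not depend on $s$. The $w_j$ are weights of degree $1$ on $\gamma$, the $b_j$ are regular symbols on $\gamma^+$, and $\sum\|w_j\|\,\|b_j\|\le C|\gamma|\,\|b\|$.
\end{lemm}

\begin{proof}
A symmetric function which vanishes on the diagonal vanishes there to second order. Apply this to the symmetric part of $a$ minus $\frac12(c(x)+c(y))$. By Taylor's formula we may assume that $a=\frac12(c(x)+c(y))$, at the cost of a constant factor in the norm.

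Put $\theta=R_\gamma/R$ and $t=s_eR_\gamma/R\le1$. After division by $\kk_R$, the integral is $t^{-2}$ times an oscillatory integral in $z\in\R^4$ with phase
$$t^{-1}\big(\theta\sigma(x,z)+(1-\theta)\sigma(z,y)-\theta(1-\theta)\sigma(x,y)\big).$$
Its only critical point is $p(\theta)$, and it is nondegenerate uniformly in $\theta\in[0,1]$. Stationary phase with parameters \cite[\S7.7]{Hor} gives
$$
\mathsf d(\theta,x,y)\,b(s;p(\theta),y)+t\,\mathcal T[b](\theta,t,x,y).
$$
The function $\mathsf d$ is smooth. The operator $\mathcal T$ is linear, and the derivatives of $\mathcal T[b]$ in all its variables are controlled by finitely many derivatives of $b$. Neither $\mathsf d$ nor $\mathcal T[b]$ depends on $\theta$ when $x=y$, because the integral does not.

The function $\mathsf a(\theta)=\frac12\mathsf d(\theta,x,y)\big(c(p(\theta))+c(y)\big)$ is bounded in $C^{N+4}$, jointly in $(\theta,x,y)$. Set
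$$
b^0=\mathsf a(0),\qquad b^1=\frac{\mathsf a(\theta)-\mathsf a(0)}\theta+\theta\,\mathsf d\sum_\beta\big(\Pi(\theta,0,x,y)(x-y)\big)^\beta\,b_\beta(s;p(\theta),y).
$$
The first term of $b^1$ is bounded in $C^{N+3}$ and vanishes on the diagonal. Its $\theta$-derivative is therefore bounded in $\cI C^{N+1}$. For every edge $\ell\in\gamma^+$ we have $\sqrt{Rs_\ell}\,|\partial_\ell\theta|\le1$. Derivatives of $b_\beta$ cost $\sqrt{R/R_\gamma}$, which the factor $\theta$ absorbs. So $b^1$ is principal.

Finally $t\,\mathcal T[b]=(s_e/R)\,\mathcal T[R_\gamma b]$. The function $R_\gamma b$ is a weight of degree $1$ on $\gamma$ with values in $C^{N-1}$, of norm at most $C|\gamma|\|b\|$. Expand it in a Fourier series $\sum w_j(s)e_j(z,y)$, which converges absolutely in $C^{N-10}$. Put $b_j=\mathcal T[e_j]$. These symbols are regular, since $|\partial_\ell t|\le1$ and $\partial_\theta b_j$ vanishes on the diagonal.
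\end{proof}

\subsection{The reduced amplitude.}

We shall attach weights to some self-energies, which we then call \emph{reduced}. There are four kinds, with the following degrees.
$$
\begin{array}{l|ccc}
\text{kind}&\text{on }\gamma&\text{on }\gamma^+&\text{on each of }X_1,X_2,X_3\\\hline
A\ (\text{hard})&2&-2&\\
B\ (\text{hard})&1/2&-1&1/6\\
A'\ (\text{soft})&2&-1&\\
C\ (\text{soft})&1&0&
\end{array}
$$
A self-energy which is not inner can only be of kind $C$, with a weight on $\gamma$ alone. Given a family of weights $w_X$ and a set of edges $H$, we put
$$
d\mu_H=\Psi_H(s)^{-2}\prod_{X\subset H}w_X(s)\prod_{e\in H}s_e^{\nu_e+\eps_e}ds_e,\qquad\chi_H=\prod_{e\in H}\chi(s_e).
$$

\begin{prop}\label{reduce}
For large $\operatorname{Re}\eps_e$, the amplitude $\overline{\mathcal A}_G(\eps)$ is a sum of at most $C^n$ expressions
$$c(\eps)\sum_j\int_{[0,1]^G}F_j\,d\mu_G^{(j)} .$$
In each expression, $c$ is a rational function bounded by $C^n$ for $\sum|\eps_e|\le\frac1{12}$, and
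$$\sum_j\|F_j\|_*\prod_X\|w_X^{(j)}\|\le C^n\prod_v\|f_v\|_{C^{N+4}} .$$
The reduced self-energies and their kinds do not depend on $j$. Every self-energy which is not reduced contains a soft self-energy or an edge with $\nu_e=1$.
\end{prop}

\begin{proof}
We treat the self-energies from the smallest to the largest, expanding into a sum at each stage. Each stage is an identity between kernels, so it can be inserted into the rest of the graph. All integrals converge absolutely, and boundary terms vanish, because $\operatorname{Re}\eps_e$ is large.

The induction hypothesis is as follows. A hard $\gamma$ has been merged with $e(\gamma)$ into one line, with kernel
$$\int\kk_{R_{\gamma^+}}\,b\,\chi_{\gamma^+}\,d\mu_{\gamma^+}$$
for a principal symbol $b$. A soft $\gamma$, possibly with $e(\gamma)$, has become a line or a vertex factor of the same form with a regular symbol. In the soft case the cutoff may be replaced by another function with $\|\cdot\|_*\le C|\gamma|^C$.

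If $\gamma$ contains a soft self-energy or an edge with $\nu_e=1$, we leave it unreduced. Otherwise all its children are hard, and we proceed as follows.

\textbf{Step 1.} Apply Lemma \ref{resum} to $\gamma$, whose lines are now single edges and merged children. Its kernel becomes
$$\int\kk_{R_\gamma}\Big(b+\sum_jw_jb_j\Big)\chi_\gamma\,d\mu_\gamma .$$
The terms $w_jb_j$ are of kind $C$. It remains to treat $b$. The weights of each hard self-energy have total degree $0$. So by (\ref{euler}), $d\mu_\gamma$ is homogeneous of degree $-1+\eps(\gamma)$ under the Euler vector field $Z_\gamma=\sum_{\ell\in\gamma}s_\ell\partial_\ell$.

\textbf{Step 2.} Suppose $\gamma$ is not inner. Then $\kk_{R_\gamma}b=c(y)$ does not depend on $s$. Integration by parts replaces $\chi_\gamma$ with $(1-\eps(\gamma))^{-1}Z_\gamma\chi_\gamma$. This function is supported in $|s|_\gamma\ge\frac12$, so we can factor out the weight $|s|_\gamma$. The result is of kind $C$.

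\textbf{Step 3.} Suppose $\gamma$ is inner. The average over its flip makes $b$ symmetric. We compose with the edge $e=e(\gamma)$ and insert $1=(1-\psi)+\psi$, where $\psi=\chi(|s|_\gamma/s_e)$.

On the support of $1-\psi$ we have $|s|_\gamma\ge\frac12|s|_{\gamma^+}$. A weight on $\gamma^+$ with this support is $|s|_\gamma^2$ times a weight of comparable norm whose degree is lower by $2$. Apply Lemma \ref{resum} to the graph formed by the two lines $e$ and $\gamma$. Its principal term is of kind $A$, and the other terms are of kind $A'$.

On the support of $\psi$ we apply Lemma \ref{two}. The functions $\psi s_e/R$ and $\psi/R$ are weights on $\gamma^+$ of bounded norm. The terms $w_jb_j$ are therefore of kind $C$. The term $b^1$ carries the weights $R_\gamma$ and $\psi/R$, and Step 4 will show that it is of kind $B$.

For the term $\kk_Rb^0$ we integrate by parts along $Z=Z_\gamma-R_\gamma\partial_e$. This field annihilates $R$, and its divergence with respect to $d\mu_\gamma\,ds_e$ is $-1+\eps(\gamma)$. So $\psi\chi_{\gamma^+}$ is replaced by $(1-\eps(\gamma))^{-1}$ times
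$$
\Big(Z\psi-(\nu_e+\eps_e)R_\gamma\frac\psi{s_e}\Big)\chi_{\gamma^+}+\psi\Big(\chi(s_e)Z_\gamma\chi_\gamma-R_\gamma\chi'(s_e)\chi_\gamma\Big).
$$
With $t=|s|_\gamma/s_e$ we have $Z\psi=t\chi'(t)(1+R_\gamma/s_e)$. This term is of kind $A$, and its norm is at most $Cm_\gamma$ because $R_\gamma\le m_\gamma|s|_\gamma$. The second term carries the weights $R_\gamma$ and $\psi/s_e$, and is of kind $B$. The last two terms are of kind $C$, with weights $|s|_\gamma$ and $R_\gamma$ on $\gamma$.

\textbf{Step 4.} In the terms of kind $B$ we use the paths of Lemma \ref{paths} to write
$$R_\gamma=w\prod_{i=1}^3|s|_{X_i}^{1/6}.$$
We have $R_\gamma\le m_\gamma\min_i|s|_{X_i}$ and $\sqrt{s_\ell}\,\partial_\ell R_\gamma\le\sqrt{R_\gamma}$. Hence $w$ is a weight of degree $\frac12$ and norm at most $Cm_\gamma$. This splitting records that $R_\gamma$ vanishes as soon as one path shrinks. It is needed in Lemma \ref{size}.

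\textbf{Step 5.} When all self-energies have been treated, we are left with a graph whose lines and vertices carry regular symbols. Its resistances are at most $2n$. Fix one vertex, apply Proposition \ref{param} with one terminal and $\tau=1$, and integrate over that vertex. Statements (i)--(iii) bound the norm $\|\cdot\|_*$ of the result. We multiply it by the cutoffs and average over the remaining flips. This defines $F_j$. The factors $\Psi$ from all stages multiply to $\Psi_G$.

Each reduced $\gamma$ has contributed a factor $C^{|S|}m_\gamma^C$, where $S$ is the graph to which Lemma \ref{resum} was applied. The numbers $|S|$ add up to at most $2n$, and $\prod m_\gamma\le e^{3n}$. Each soft $\gamma$ has contributed a further factor $|\gamma|^C$. The soft self-energies are disjoint, so these factors also have product at most $C^n$.
\end{proof}

\section{The extension problem in Schwinger parameters.}\label{secE}

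Fix one of the measures $d\mu_G$ of Proposition \ref{reduce}. We must continue it to small $\eps$ as a linear form on functions with finite norm $\|\cdot\|_*$. We take $\kappa=1/(24n)$ as the radius in the mean $\langle\,\cdot\,\rangle$.

\subsection{Power counting.}

The degree of homogeneity of $d\mu_H$ is $\deg H+\eps(H)$, where
$$\deg H=|H|-2L(H)+\sum_{e\in H}\nu_e+\sum_{X\subset H}d_X\in\tfrac16\mathbb Z .$$
It is additive over connected components. For connected $H$, (\ref{euler}) gives
\begin{equation}\label{degree}
\deg H=\tfrac12\leg H-2+\sum_{e\in H}\nu_e+\sum_\gamma\pi_\gamma(H),
\end{equation}
where $\pi_\gamma(H)$ is the total degree of those weights of $\gamma$ whose sets lie in $H$. From the table, $\pi_\gamma(H)\ge0$. Moreover $\pi_\gamma(H)\ge1$ if $\gamma\subset H$, unless $\gamma$ is hard and $e(\gamma)\in H$.

\begin{lemm}\label{power}
For connected $H$ we have $\deg H\ge\sum_{\gamma\not\subset H}\pi_\gamma(H)\ge0$.
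\end{lemm}

\begin{proof}
This is clear if $\leg H\ge4$. If $\leg H=2$, then $H$ is a chain of $k\ge1$ self-energies joined by $k-1$ bridges. The assigned edges are distinct. So one member $\gamma$ of the chain is not hard, or has $e(\gamma)\notin H$. If it is reduced, it contributes at least $1$ to (\ref{degree}). If it is not, it contains a soft self-energy or an edge with $\nu_e=1$, which contributes at least $1$.
\end{proof}

A non-empty connected $H$ with $\deg H=0$ is called \emph{marginal}. It has at most four legs. Every other non-empty connected $H$ satisfies
\begin{equation}\label{gap}
\deg H\ge\max\big(\tfrac16,\tfrac12\leg H-2\big)\ge\tfrac1{24}\leg H .
\end{equation}

\subsection{The analytic continuation.}

Let $d_\kappa(H)$ be $\deg H$ plus $\kappa$ times the number of components of $H$. Define
$$\cH(\emptyset)=1,\qquad\cH(H)=\frac1{d_\kappa(H)}\sum_{e\in H}\cH(H\setminus e).$$
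This is a version of the Hepp bound \cite{Hepp,Panzer}. Decomposing according to the smallest $t_e$ shows that
\begin{equation}\label{hepp}
\cH(H)=\int_{[0,\infty)^H}\exp\Big(-\int_0^\infty d_\kappa(H_\tau)\,d\tau\Big)dt,\qquad H_\tau=\{e\in H:t_e>\tau\}.
\end{equation}
In particular $\cH$ is multiplicative over components.

\begin{prop}\label{flat}
The linear form $F\mapsto\int_{[0,1]^H}F\,d\mu_H$ extends meromorphically to the domain where $\operatorname{Re}\eps(H')>-\frac1{12}$ for all $H'\subset H$. The mean value of its norm, dual to $\|\cdot\|_*$, is at most
$$C^{|H|}\,\cH(H)\prod_{X\subset H}\|w_X\| .$$
\end{prop}

\begin{proof}
Normalize $\|w_X\|=1$ and call the mean value $\cN(H)$. We argue by induction on $|H|$. Decompose the cube according to the longest edge $e$ and its length $r$:
\begin{equation}\label{rec}
\int F\,d\mu_H=\sum_{e\in H}\int_0^1r^{\deg H+\eps(H)}\Big(\int\varphi_e(s)\,F(rs,r)\,d\mu_{H\setminus e}(s)\Big)\frac{dr}r .
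\end{equation}
Here $\varphi_e$ is the product of $(\Psi_H/\Psi_{H\setminus e})^{-2}$ and the weights $w_X$ with $e\in X\subset H$, taken at $s_e=1$. The first factor is $1$ or $(1+R_e)^{-2}$, so $\|\varphi_e\|_*\le C$. Also $\|F(r\,\cdot)\|_*\le\|F\|_*$.

\textbf{Step 1.} If $\deg H>0$, the integral over $r$ converges in the stated domain, and
$$\cN(H)\le\frac C{d_\kappa(H)}\sum_e\cN(H\setminus e).$$

\textbf{Step 2.} If $\deg H=0$, all components of $H$ are marginal. Let $H_0$ be the smallest one. Then $|H_0|\,d_\kappa(H)\le\kappa|H|\le1$. Write $F=F^0+F'$, where $F^0$ is obtained by setting $s_e=0$ for $e\in H_0$.

We have $\|F'(r\,\cdot)\|_*\le C|H_0|\sqrt r\,\|F\|_*$. So (\ref{rec}) converges for $F'$, and gives the same bound as in Step 1.

For $F^0$ the integral factorizes as $\int d\mu_{H_0}\cdot\int F^0d\mu_{H\setminus H_0}$. By (\ref{rec}),
$$\int d\mu_{H_0}=\frac1{\eps(H_0)}\sum_{e\in H_0}\int\varphi_e\,d\mu_{H_0\setminus e}.$$
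The last integral does not depend on $\eps_e$. The mean of $1/|\eps(H_0)|$ over $\eps_e$ alone is at most $2/\kappa$, and $\kappa=d_\kappa(H_0)$. By independence,
$$
\cN(H)\le\frac C{d_\kappa(H)}\sum_{e\in H}\cN(H\setminus e)+\frac C{d_\kappa(H_0)}\sum_{e\in H_0}\cN(H_0\setminus e)\,\cN(H\setminus H_0).
$$
Since $\cH(H_0)\cH(H\setminus H_0)=\cH(H)$, both steps propagate the bound $\cN(H)\le(2C)^{|H|}\cH(H)$.
\end{proof}

\subsection{Forests.}

A \emph{forest} $\fF$ consists of $G$ together with marginal subgraphs which are pairwise nested or vertex-disjoint. The \emph{own edges} of $H\in\fF$ are those which lie in no smaller element, and we require every element to have one. Let $\overline H$ be the graph obtained from $H$ by contracting its maximal smaller elements to vertices. Its edges are the own edges of $H$, and its vertices have at most four half-edges. We have $\sum_{H\in\fF}L(\overline H)=L(G)$.

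The following estimate uses the multiscale argument of \cite{FMRS1}.

\begin{lemm}\label{forest}
$\cH(G)\le C^n\sum_\fF n^{|\fF|}$.
\end{lemm}

\begin{proof}
For a generic point $t$ in (\ref{hepp}), $G$ and the marginal components of the sets $G_\tau$ form a forest $\fF$. We bound the integral over the points with a given $\fF$.

Two own edges of $H$ are adjacent if they meet in $\overline H$. For each $H$ choose a spanning tree of this adjacency relation. Let $e,\ell$ be neighbors in such a tree, and let $t_\ell<\tau<t_e$. If they meet in a contracted element, all edges of that element have $t>t_e$. So in every case $\ell$ provides a leg of the component of $G_\tau$ containing $e$. This component is not marginal, since otherwise it would be an element of $\fF$ containing $e$, and hence would contain $H$. Each leg arises from at most three pairs.

Let $g_H$ be the length of the interval of $\tau$ for which $H$ is a component of $G_\tau$. By (\ref{gap}),
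$$\int_0^\infty d_\kappa(G_\tau)\,d\tau\ge\frac1{72}\sum_{\text{neighbors}}|t_e-t_\ell|+\kappa\sum_{H\in\fF}g_H .$$
For $H\ne G$ we have $g_H=t_e-t_\ell$, where $e$ is an own edge of $H$, and $\ell$ touches $H$ and is an own edge of a larger element. For $H=G$ we have $g_H=t_e$. There are at most $C^n$ choices for all these edges. For each choice, the differences along the trees and the $g_H$ are linear coordinates with Jacobian $1$. Integrating over them gives $C^n\kappa^{-|\fF|}$.
\end{proof}

\begin{lemm}\label{size}
Every forest satisfies $|\fF|\le1+\sum_{H\in\fF}\min(L(\overline H),2)$.
\end{lemm}

\begin{proof}
We construct an injection from the elements $H\ne G$ with $L(\overline H)=0$ to the elements $H'$ with $L(\overline{H'})\ge2$.

Choose an own edge $e$ of $H$. It is a bridge of $H$, so
$$0=\deg H=\deg(H\setminus e)+1+\nu_e+\sum_{e\in X\subset H}d_X .$$
Some weight in the last sum has negative degree, and its set is $\gamma^+$ for a reduced $\gamma\subset H$. Since $\gamma$ has no bridge, it contains no own edge of $H$. Thus $e=e(\gamma)$, and $\gamma$ lies in a smaller element of $\fF$.

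Let $H'$ be the smallest element containing $\gamma$. It is marginal and does not contain $e(\gamma)$. By (\ref{degree}), $\pi_\gamma(H')=1$ and all the other contributions vanish. So $\gamma$ is of kind $B$. Also $H'$ determines $\gamma$, hence $e$, hence $H$. This proves injectivity.

A smaller element inside $H'$ does not contain $\gamma$. If it contained one of the three paths $X_i$ of $\gamma$, Lemma \ref{power} would give it degree at least $\frac16$, which is impossible. So each $X_i$ contains an own edge of $H'$. Their images in $\overline{H'}$ are three non-empty edge-disjoint trails with the same ends. Therefore $L(\overline{H'})\ge2$.
\end{proof}

\section{The sum over graphs.}\label{secC}

As in \cite{dCR}, the amplitudes of some graphs are factorially large, but these graphs are correspondingly rare.

\begin{thm}\label{conn}
Fix $2q\ge2$ external half-edges on $n$ vertices. Then
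$$
\Big|\sum_G\Big\langle\prod_{e\in G}K^{\eps_e}\Big\rangle(f_1\otimes\dots\otimes f_n)\Big|\le C^n\,n!\,n^{n+1-q}\prod_v\|f_v\|_{C^{N+4}},
$$
where $G$ runs over the connected graphs with these external half-edges.
\end{thm}

\begin{proof}
We may assume $n\ge2$ and $\|f_v\|_{C^{N+4}}=1$. All the graphs have $L=n+1-q\le n$ loops. Sum over the indices $\nu_e$ and replace $\mathcal A_G$ by $\overline{\mathcal A}_G$. Propositions \ref{reduce} and \ref{flat} and Lemmas \ref{forest} and \ref{size} bound the left side by
\begin{equation}\label{pairs}
C^n\sum_{(G,\fF)}\prod_{H\in\fF}n^{\min(L(\overline H),2)} .
\end{equation}
Here $(G,\fF)$ runs over the pairs which occur for some choice of indices and kinds.

Consider connected graphs with $k$ edges, $l$ loops and at most four half-edges at each vertex. Up to isomorphism there are at most $C^kl!$ of them. Indeed, one chooses a plane spanning tree with its free half-edges, selects $2l$ of these, and pairs them.

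Up to the labelling of vertices and half-edges, a pair $(G,\fF)$ is determined by:
\begin{itemize}
\item the rooted tree of inclusions in $\fF$, and the numbers of edges and loops of each $\overline H$;
\item the graphs $\overline H$;
\item the positions and the attachment of the contracted elements.
\end{itemize}
The first and the third items allow $C^n$ choices. For given loop numbers $l_H$, the number of pairs is therefore at most $C^nn!\prod l_H!$. For $l\le n$ we have $l!\,n^{\min(l,2)}\le4^ln^l$. Since $\sum l_H=L$, (\ref{pairs}) is at most $C^nn!\,n^L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $N_0=N+4$. The mean is multiplicative over connected components. So the denominator of the Gell-Mann--Low formula removes the components which contain no source. Likewise $T_n^c[\phi]-T_n^c[0]$ is the sum over connected graphs with at least one leg $\phi$.

Write each line between distinct interaction vertices as $K^\eps+r^\eps+W$. The mean replaces $r^\eps$ by $r^0$. Call \emph{blocks} the connected components of the graph formed by the $n$ vertices and the lines $K^\eps$. In both sums, every block has external half-edges. These are joined to each other by smooth kernels, or they carry one of the smooth functions $\phi$ and $\Delta_FJ_i$.

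Expand the smooth kernels in absolutely convergent series of tensor products, and absorb all these functions into the $f_v$. This costs $C^n(1+\|\phi\|_{C^{N_0}})^{4n}$ in the first estimate and $C_JC^n$ in the second.

Fix the vertex sets of the blocks, their external half-edges and the way these are joined. The graph inside each block is then an arbitrary connected graph, so Theorem \ref{conn} applies. Suppose there are $b$ blocks, with $n_i$ vertices and $2q_i$ external half-edges. For given sizes, the partition of the vertices contributes $n!/(b!\prod n_i!)$. The sizes and the external half-edges can be chosen in $C^n$ ways. They can be joined in at most $C^nn^{\sum q_i}$ ways, times a constant depending on the number of sources. Apart from the norms of the data, the total is at most
$$
C^n\sum_{b\ge1}\frac{n!}{b!}\,n^{\sum_i(n_i+1-q_i)}\,n^{\sum_iq_i}=C^n\,n!\,n^n\sum_{b\ge1}\frac{n^b}{b!}\le C^n(n!)^2 .
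$$
This is the first estimate. The second follows after division by the factor $n!$ of the exponential series.
\end{proof}

The proof also bounds single graphs. If every connected subgraph of $G$ with at least one edge has six or more legs, the only forest is $\{G\}$, and $|\langle\mathcal A_G\rangle|\le C^n\prod\|f_v\|_{C^{N_0}}$. This is the Lorentzian counterpart of the uniform Weinberg theorem of \cite{FMRS1}.

\section{Appendix.}

We prove Proposition \ref{param}(ii) and the bound on $\partial_{\rho_e}\theta$ in (iv), with the notation of section \ref{secS}.

\paragraph{Currents and paths.}
Let $I$ be the unit current between two vertices, and $R_I$ the effective resistance between them. Then $|I_\ell|\le1$ and $\rho_\ell|I_\ell|\le R_I$ for every edge $\ell$.

\begin{lemm}\label{current}
If $I_\ell\ne0$, then $\ell$ lies on a path between the two vertices whose total resistance is at most $mR_I/|I_\ell|$.
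\end{lemm}

\begin{proof}
The current has no directed cycle, so it is a sum of at most $m$ flows along directed paths. One of the paths through $\ell$ carries at least $|I_\ell|/m$. Every edge $\ell'$ of that path has $|I_{\ell'}|\ge|I_\ell|/m$, and the voltage drops $\rho_{\ell'}|I_{\ell'}|$ along it add up to $R_I$.
\end{proof}

If $v$ and $v'$ are joined by a path of total resistance $r$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\|u_v-u_{v'}\|\le\sqrt r,\qquad|\theta_v-\theta_{v'}|\le\sqrt{r/R}.
\end{equation}
Norms of vector-valued forms are taken componentwise.

Let $J_\ell=R\alpha_\ell\nabla_\ell\theta$ be the unit current between the terminals, with $J=0$ when there is only one. Then $\beta_\ell=\sqrt{\rho_\ell}\,J_\ell/R$. Since $u$ vanishes at the terminals, Lemma \ref{current} and (\ref{CS}) give
\begin{equation}\label{Bnorm}
\|B_\ell\|\le\sqrt{m\rho_\ell|J_\ell|/R}\le\sqrt m\,\min\big(1,\sqrt{\rho_\ell/R}\big).
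\end{equation}

\paragraph{The derivative with respect to one resistance.}
Fix an edge $e$. Let $\varphi$ be the scalar function, vanishing at the terminals, such that
$$\sum_\ell\alpha_\ell\nabla_\ell\varphi\,\nabla_\ell u=\alpha_e\nabla_eu$$
for all variations $u$. Differentiating the equation for $\theta$ and the determinant gives
$$\rho_e\partial_{\rho_e}\theta=\varphi\,\nabla_e\theta,\qquad\rho_e\partial_{\rho_e}\log\det\cL=-\nabla_e\varphi .$$
Consider the operator
$$\cD=\rho_e\partial_{\rho_e}+\tfrac12\sum_v\varphi_v\,\nabla_eu\cdot\partial_{u_v}.$$
Its second term has divergence $2\nabla_e\varphi$, which cancels the logarithmic derivative of $(\det\cL)^2$. So $\rho_e\partial_{\rho_e}F_\tau$ is obtained by applying $\cD$ to the integrand of (\ref{Ftau}).

Put $\epsilon=\sqrt{\rho_e}\,(1+R^{-1/2})$. Call an expression \emph{small} if it is a sum of at most $Cm^C$ terms, each a product of:
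\begin{itemize}
\item a coefficient of size at most $C(mT)^C\epsilon$, independent of $(\tau,x,y)$;
\item at most three normalized linear forms;
\item a function of $\tau$ and of the variables $X_\ell$ of at most two edges, with bounded derivatives.
\end{itemize}
By Theorem \ref{stat} and the argument for (i), it suffices to show that $\cD z_v$ and $\cD$ of the phase are small.

\textbf{Step 1.} Let $I$ be the unit current from $e_+$ to $e_-$ in the graph without boundary conditions. Then $R_I\le\rho_e$. By reciprocity, $\varphi$ equals $\alpha_e$ times the potential of $I$, minus $J_e\theta$, plus a constant. In particular $|\varphi_v|\le2$. Hence
$$|\cD\theta_v|\le2\sqrt{\rho_e/R},\qquad\cD u_v=\tfrac12\varphi_v\sqrt{\rho_e}\,A_e .$$
This proves the bound in (iv). It also shows that $\cD z_v$ is small, as are the terms in which $\cD$ falls on the coefficients $q(X_\ell)$.

Put $c_\ell=\sqrt{\rho_e\alpha_\ell}\,\nabla_\ell\varphi$. Then
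$$c_\ell=\tilde c_\ell-J_e\sqrt{\rho_e}\,\beta_\ell,\qquad\tilde c_\ell=I_\ell\sqrt{\rho_\ell/\rho_e},\qquad|\tilde c_\ell|\le\sqrt{|I_\ell|}\le1 .$$
The second term of $c_\ell$ is at most $\sqrt{\rho_e/R}$. Let $v$ be an end of $\ell$ and $v'$ an end of $e$. Lemma \ref{current}, (\ref{CS}) and (\ref{Bnorm}) give
\begin{equation}\label{key}
|\tilde c_\ell|\,\|u_v-u_{v'}\|\le\sqrt{m\rho_e},\qquad|\tilde c_\ell|\,|\theta_v-\theta_{v'}|\le\sqrt{m\rho_e/R},\qquad|\tilde c_\ell|\,\|B_\ell\|\le\sqrt{m\rho_e/R}.
\end{equation}
The form $B_e$ is small by (\ref{Bnorm}).

\textbf{Step 2.} A direct computation gives
$$\cD B_\ell=\big(c_\ell-\tfrac12\delta_{\ell e}\big)\beta_e\,u_{\ell_-}+\beta_\ell\,\cD u_{\ell_-},$$
and
$$c_\ell\beta_eu_{\ell_-}=\beta_e\,\tilde c_\ell\,(u_{\ell_-}-u_{e_-})+\tilde c_\ell B_e-J_e\sqrt{\rho_e}\,\beta_eB_\ell .$$
Since $|\beta_e|,|\beta_\ell|\le R^{-1/2}$, all these terms are small by (\ref{key}) and Step 1.

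\textbf{Step 3.} Finally,
$$\cD A_\ell=\tfrac12(c_\ell-\delta_{\ell e})A_e .$$
In the mixed part of the quadratic form $q$, this is multiplied by $B_\ell$, and $(c_\ell-\delta_{\ell e})B_\ell$ is small by Step 1. Let $q'(X_\ell)$ be the symmetric bilinear form of the part of $q$ which is quadratic in $A_\ell$. Its contribution is
$$\sum_\ell(c_\ell-\delta_{\ell e})\,q'(X_\ell)[A_\ell,A_e].$$
The definition of $\varphi$ says that $\sum_\ell c_\ell A_\ell=A_e$. So this contribution equals
$$\sum_\ell c_\ell\,\big(q'(X_\ell)-q'(X_e)\big)[A_\ell,A_e].$$
By Taylor's formula, $q'(X_\ell)-q'(X_e)$ is a combination, with smooth coefficients, of the differences $\theta_v-\theta_{v'}$ and $\tau(u_v-u_{v'})$ between ends of $\ell$ and ends of $e$. The sum is therefore small by (\ref{key}). This completes the proof of Proposition \ref{param}.\qed

\begin{thebibliography}{99}
\bibitem{BDH} C. Brouder, N. V. Dang, F. H\'elein, Continuity of the fundamental operations on distributions having a specified wave front set, Studia Math. 232 (2016), 201--226.
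\bibitem{BF} R. Brunetti, K. Fredenhagen, Microlocal analysis and interacting quantum field theories: renormalization on physical backgrounds, Commun. Math. Phys. 208 (2000), 623--661.
\bibitem{dCR} C. de Calan, V. Rivasseau, Local existence of the Borel transform in Euclidean $\Phi^4_4$, Commun. Math. Phys. 82 (1981), 69--100.
\bibitem{DangThesis} N. V. Dang, Renormalization of quantum field theory on curved space-times, a causal approach, thesis, arXiv:1312.5674.
\bibitem{Dang} N. V. Dang, The extension of distributions on manifolds, a microlocal approach, Ann. Henri Poincar\'e 17 (2016), 819--859.
\bibitem{Dang2} N. V. Dang, Complex powers of analytic functions and meromorphic renormalization in QFT, arXiv:1503.00995.
\bibitem{DZ} N. V. Dang, B. Zhang, Renormalization of Feynman amplitudes on manifolds by spectral zeta regularization and blow-ups, J. Eur. Math. Soc. 23 (2021), arXiv:1712.03490.
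\bibitem{DFKR} M. D\"utsch, K. Fredenhagen, K. J. Keller, K. Rejzner, Dimensional regularization in position space, and a forest formula for Epstein--Glaser renormalization, J. Math. Phys. 55 (2014), arXiv:1311.5424.
\bibitem{Dyson} F. J. Dyson, Divergence of perturbation theory in quantum electrodynamics, Phys. Rev. 85 (1952), 631--632.
\bibitem{EG} H. Epstein, V. Glaser, The role of locality in perturbation theory, Ann. Inst. H. Poincar\'e A 19 (1973), 211--295.
\bibitem{FMRS1} J. Feldman, J. Magnen, V. Rivasseau, R. S\'en\'eor, Bounds on completely convergent Euclidean Feynman graphs, Commun. Math. Phys. 98 (1985), 273--288.
\bibitem{FMRS2} J. Feldman, J. Magnen, V. Rivasseau, R. S\'en\'eor, Bounds on renormalized Feynman graphs, Commun. Math. Phys. 100 (1985), 23--55.
\bibitem{Fuj} D. Fujiwara, The stationary phase method with an estimate of the remainder term on a space of large dimension, Nagoya Math. J. 124 (1991), 61--97.
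\bibitem{GN} G. Gallavotti, F. Nicol\`o, Renormalization theory in four-dimensional scalar fields I, Commun. Math. Phys. 100 (1985), 545--590.
\bibitem{GHP} A. G\'er\'e, T.-P. Hack, N. Pinamonti, An analytic regularisation scheme on curved spacetimes with applications to cosmological spacetimes, Class. Quantum Grav. 33 (2016), arXiv:1505.00286.
\bibitem{Hepp} K. Hepp, Proof of the Bogoliubov--Parasiuk theorem on renormalization, Commun. Math. Phys. 2 (1966), 301--326.
\bibitem{HW} S. Hollands, R. M. Wald, Existence of local covariant time ordered products of quantum fields in curved spacetime, Commun. Math. Phys. 231 (2002), 309--345.
\bibitem{Hor} L. H\"ormander, The Analysis of Linear Partial Differential Operators I, Springer, 1990.
\bibitem{JK} W. J\"ager, H. Kaul, Uniqueness and stability of harmonic maps and their Jacobi fields, Manuscripta Math. 28 (1979), 269--291.
\bibitem{Kopper} C. Kopper, On the local Borel transform of perturbation theory, Commun. Math. Phys. 295 (2010), arXiv:0902.2483.
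\bibitem{Panzer} E. Panzer, Hepp's bound for Feynman graphs and matroids, Ann. Inst. Henri Poincar\'e D 10, 31--119, arXiv:1908.09820.
\bibitem{Rad} M. J. Radzikowski, Micro-local approach to the Hadamard condition in quantum field theory on curved space-time, Commun. Math. Phys. 179 (1996), 529--553.
\bibitem{Speer} E. R. Speer, Analytic renormalization, J. Math. Phys. 9 (1968), 1404--1410.
\end{thebibliography}

\end{document}
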